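# The Hopf–Rinow problem for the Carathéodory distance

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification (2020):* 32F45, 32A40, 32T40

**Abstract.** Selby and Sibony proved that if a plane domain is complete for the Carathéodory distance, then its closed Carathéodory balls are compact. Whether this holds for domains in $\mathbb C^n$ is a long-standing problem. We show that it fails for bounded domains in every dimension $n\ge2$. We also show that Carathéodory completeness is not a local property, and that it can fail for a smoothly bounded pseudoconvex domain in $\mathbb C^2$ with a single weakly pseudoconvex point. The proofs use estimates resembling the projection argument behind Abate's Lindelöf principle in polydisks.

## 0. Introduction

The Hopf–Rinow theorem, in its metric form, asserts that a locally compact length space is complete if and only if its closed balls are compact. It applies to the Kobayashi distance $k_D$ of a bounded domain $D\subset\mathbb C^n$: if $k_D$ is complete, then $k_D(x_0,x)\to+\infty$ as $x\to\partial D$. Boundary function theory uses this constantly. For instance, it is the first step in the proof of Julia's lemma in [A].

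The distance most directly tied to bounded holomorphic functions is, however, the *Carathéodory distance*
$$c_D(x,y)=\sup\{\omega(f(x),f(y))\mid f\in\operatorname{Hol}(D,\Delta)\},$$
where $\omega$ is the Poincaré distance of the unit disk $\Delta$. In general $c_D$ is not a length distance, and so there are two notions of completeness (see [K], [J-P]). The domain $D$ is *$c$-complete* if every $c_D$-Cauchy sequence converges in $D$. It is *$c$-finitely compact* if every closed $c_D$-ball is compact. The second property implies the first, and in one variable the converse has been known for fifty years:

**Theorem 0.1:** (Selby [Se], Sibony [Si]) *A bounded domain in $\mathbb C$ is $c$-complete if and only if it is $c$-finitely compact.*

If singularities are allowed, the converse fails:

**Theorem 0.2:** (Jarnicki, Pflug, Vigué [J-P-V]) *There is a connected complex space which is $c$-complete but not $c$-finitely compact.*

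This space is obtained by gluing infinitely many disks. The case of domains in $\mathbb C^n$ with $n\ge2$ is recorded as an open problem in [J-P], and it is our main subject.

Two related questions arise when one compares $c_D$ with $k_D$. First, Kobayashi completeness of a bounded domain is a local property: it holds as soon as each boundary point has a neighborhood $U$ such that all components of $D\cap U$ are Kobayashi complete (Eastwood [Ea]; see also [N-P]). We know of no earlier answer to the corresponding question for $c_D$ in dimension $n\ge2$.

Second, one may ask whether a smoothly bounded pseudoconvex domain must be $c$-complete (see again [J-P]). Peak functions give a positive answer for strongly pseudoconvex domains, and for domains of finite type in $\mathbb C^2$ [B-F]. Edigarian [E2] has recently constructed a smoothly bounded pseudoconvex domain on which even $k_D$ is incomplete. In [E1] he found a Kobayashi incomplete balanced pseudoconvex domain in $\mathbb C^2$ with continuous Minkowski function. To our knowledge, the question on $c$-completeness has remained open for smoothly bounded domains in $\mathbb C^2$.

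Our approach to all three questions has a parallel in the following Lindelöf principle. Given $x\in\partial\Delta^n$, Abate defines a holomorphic retraction $p_x$ of $\Delta^n$ onto the disk $\{\zeta x\mid\zeta\in\Delta\}$. He calls a curve $\sigma$ ending at $x$ *special* if $k_{\Delta^n}(\sigma(t),p_x(\sigma(t)))\to0$.

**Theorem 0.3:** (Abate [A]) *If a bounded holomorphic function on $\Delta^n$ has limit $L$ along one special curve ending at $x$, then it has limit $L$ along every special curve whose projection approaches $x$ non-tangentially.*

The proof has two steps. One shows that $f$ and $f\circ p_x$ are close along the curve, uniformly in $f$, and then one applies a theorem in one variable to $f\circ p_x$. The first step is really a statement about the Carathéodory distance, and smallness of the Kobayashi distance is only one way of obtaining it. We shall use two others. In the first, the point to be projected lies on a disk containing many fixed points of the projection. In the second, the projection is replaced by an average of many projections.

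Our main result is the following:

**Theorem 0.4:** *For every $n\ge2$ there is a bounded pseudoconvex domain in $\mathbb C^n$ which is $c$-complete but not $c$-finitely compact.*

By Theorem 0.1 the restriction on $n$ is necessary. The other two questions have negative answers as well:

**Theorem 0.5:** *For every $n\ge2$ there is a bounded pseudoconvex domain $D\subset\mathbb C^n$ which is not $c$-complete, although for every convex open set $U$ of diameter less than $1/2$ all components of $D\cap U$ are $c$-finitely compact.*

**Theorem 0.6:** *There is a bounded pseudoconvex domain $\Omega\subset\mathbb C^2$ with $C^\infty$ boundary, strongly pseudoconvex except at one point, which is not $c$-complete. The inner normal at that point has finite length for the infinitesimal Carathéodory metric.*

Several ingredients have a history. Attaching disks to a fixed disk at many points is the idea of [J-P-V]. What we add is a configuration of this kind that is closed in a bounded pseudoconvex domain of $\mathbb C^2$, and a way of thickening it that preserves completeness. Making a subharmonic function very negative on a dominating set, in order to extend bounded holomorphic functions, goes back to Sibony [Si]. Smooth domains built from concentrated subharmonic pieces were used for other purposes in [B], [F-S] and [F-L].

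Section 1 contains the two projection estimates, and Section 2 the thickening procedure. Theorems 0.4, 0.5 and 0.6 are proved in Sections 3, 4 and 5. In Section 3 we also show that hyperconvexity, a standard consequence of finite compactness, already follows from $c$-completeness.

## 1. Two projection estimates

We write $\Delta_R=\{\zeta\in\mathbb C\mid|\zeta|<R\}$ and $\Delta^*=\Delta\setminus\{0\}$, and we normalize $\omega$ by $\tanh\omega(0,\zeta)=|\zeta|$. For a bounded domain $D$ put
$$d_D(x,y)=\sup\{|f(x)-f(y)|\mid f\in\operatorname{Hol}(D,\Delta)\}.$$
Then
$$\tanh c_D\le d_D\le2\tanh c_D.\tag{1.1}$$
The first inequality holds because in the definition of $c_D$ one may require $f(x)=0$. The second follows from $|a-b|\le2|a-b|/|1-\bar ab|$ for $a,b\in\Delta$.

Thus $c_D$ and $d_D$ have the same Cauchy sequences. Since the coordinates are bounded on $D$, such sequences converge in $\mathbb C^n$, and both distances induce the usual topology of $D$.

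**Lemma 1.1:** *Let $\varphi,\psi\in\operatorname{Hol}(\Delta,D)$, and let $B$ be a Blaschke product with simple zeros. If $\varphi=\psi$ at the zeros of $B$, then*
$$d_D(\varphi(\zeta),\psi(\zeta))\le2|B(\zeta)|\qquad\text{for all }\zeta\in\Delta.$$

*Proof:* For $f\in\operatorname{Hol}(D,\Delta)$, the function $f\circ\varphi-f\circ\psi$ is bounded by $2$ and vanishes at the zeros of $B$. Dividing it by $B$ does not increase its supremum norm. ∎

In our applications $D\subset\Delta^2$, and both disks are graphs over the first coordinate. The map $p(z,w)=\psi(z)$ is then a holomorphic retraction of $D$ onto $\psi(\Delta)$, and Lemma 1.1 compares $f$ with $f\circ p$ along $\varphi(\Delta)$.

**Lemma 1.2:** *Let $f\in\operatorname{Hol}(\Delta_R,\Delta)$, $0<r<R$ and $N\ge1$. Then*
$$\Bigl|f(0)-\frac1N\sum_{a^N=r^N}f(a)\Bigr|\le2\Bigl(\frac rR\Bigr)^N.$$

*Proof:* The average of $f$ over the rotations by $N$-th roots of unity has the form $F(z^N)$, where $F\in\operatorname{Hol}(\Delta_{R^N},\Delta)$ and $F(0)=f(0)$. Apply Schwarz's lemma to $F-F(0)$. ∎

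## 2. Polyhedral neighborhoods of a curve

In Sections 2–4 we work in the domain $G=\Delta\times\Delta^*$, with coordinates $(z,w)$. A *null sequence* is a sequence $\{g_j\}$ of holomorphic functions on $G$ tending to $0$ uniformly on compact subsets. Its *polyhedron* is
$$\Pi=\{x\in G\mid |g_j(x)|<1\text{ for all }j\}.$$
On each compact subset of $G$ all but finitely many of these inequalities hold automatically, so $\Pi$ is open. Being an open intersection of pseudoconvex open sets, it is pseudoconvex.

Polyhedra give arbitrarily thin neighborhoods of a curve:

**Lemma 2.1:** *Let $X$ be the zero set of a holomorphic function $P$ on $G$, and let $V\subset G$ be an open set containing $X$. Then there is a null sequence of functions vanishing on $X$ whose polyhedron is contained in $V$.*

*Proof:* Put $K_0=K_1=\emptyset$ and, for $m\ge2$,
$$K_m=\{|z|\le1-1/m,\quad 1/m\le|w|\le1-1/m\}.$$
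If $x\in G\setminus K_m$, there is a holomorphic function $h$ on $G$ with $|h(x)|>1$ and $|h|<1$ on $K_m$. Indeed, a constant multiple of $z$, $w$ or $1/w$ will do.

The compact sets $E_m=K_{m+2}\setminus(V\cup\operatorname{int}K_{m+1})$, for $m\ge0$, cover $G\setminus V$. Moreover $E_m$ misses both $X$ and $K_m$. Given $x\in E_m$, choose $h$ as above. For $M$ large, the function $g=Ph^M$ satisfies $|g(x)|>1$, and $|g|\le1/(m+1)$ on $K_m$. By compactness, finitely many of the corresponding sets $\{|g|>1\}$ cover $E_m$. List these functions for $m=0,1,2,\dots$, adding zero functions if the list is finite. This is the required null sequence. ∎

The next lemma shows that a Carathéodory bounded sequence can leave a polyhedron only through the disk $\Delta\times\{0\}$.

**Lemma 2.2:** *Let $\Pi$ be the polyhedron of a null sequence, $U\subseteq\mathbb C^2$ a convex open set, and $D$ a component of $\Pi\cap U$. Let $\{x_\nu\}\subset D$ be $c_D$-bounded and converge in $\mathbb C^2$ to $x=(z,w)$. Then $|z|<1$, and either $w=0$ or $x\in D$.*

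*Proof:* A holomorphic map of $D$ into a disk or a half-plane sends $\{x_\nu\}$ into a compact subset of the target. Applying this to the coordinates we get $|z|<1$ and $|w|<1$.

If $x$ were in $\partial U$, a complex affine function would map $U$ into a half-plane and $x$ to its boundary. Hence $x\in U$.

Finally, suppose $w\ne0$. Then $x\in G$, and the same observation gives $|g_j(x)|<1$ for all $j$. So $x\in\Pi\cap U$. Since $D$ is relatively closed in $\Pi\cap U$, we have $x\in D$. ∎

## 3. A complete domain which is not finitely compact

Fix $b\in(0,1/4)$, and let
$$S(z)=\exp\frac{z+1}{z-1}$$
be the universal covering map from $\Delta$ onto $\Delta^*$. Consider the disks
$$\Gamma_0=\Delta\times\{b\},\qquad \Gamma_k=\{(z,S(z)^k)\mid z\in\Delta\}\quad(k\ge1).$$
Since $0<|S|<1$, the disks $\Gamma_k$ with $k\ge1$ lie in $G$ and are pairwise disjoint. Each of them meets $\Gamma_0$, so $X=\bigcup_{k\ge0}\Gamma_k$ is connected. It is the zero set in $G$ of the locally uniformly convergent product
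$$P(z,w)=(w-b)\prod_{l\ge1}\Bigl(1-\frac{S(z)^l}{w}\Bigr).$$

We need functions that tell the disks $\Gamma_k$ apart.

**Lemma 3.1:** *There is a null sequence $\{F_k\}_{k\ge1}$ such that $F_k=w-b$ on $\Gamma_k$, and $F_k=0$ on $\Gamma_l$ for every $l\ge0$ with $l\ne k$.*

*Proof:* For a positive integer $M_k$ set
$$F_k(z,w)=(w-b)\Bigl(\frac{S(z)^k}{w}\Bigr)^{M_k}\prod_{l\ge1,\ l\ne k}\frac{1-S(z)^l/w}{1-S(z)^{l-k}}.$$
The product of the denominators converges locally uniformly on $\Delta$, and it has no zeros because $0<|S|<1$. So $F_k$ is holomorphic on $G$, and it takes the prescribed values on $X$.

On the compact set
$$L_k=K_k\cap\{2|S(z)|^k\le|w|\}$$
we have $|S^k/w|\le1/2$. Hence we can choose $M_k$ so large that $|F_k|\le1/k$ on $L_k$. Every compact subset of $G$ is contained in $L_k$ for all large $k$, and the assertion follows. ∎

Now put $V_0=\{(z,w)\in G\mid |w-b|<b/2\}$ and, for $k\ge1$,
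$$V_k=\{(z,w)\in G\mid |S(z)|^k<2|w|,\quad |F_k(z,w)-(w-b)|<b/4\}.$$
Each $V_k$ is open and contains $\Gamma_k$. Apply Lemma 2.1 to $X$ and $V=\bigcup_{k\ge0}V_k$, and merge the resulting null sequence with $\{F_k/2\}$. Since $|F_k|<2$ on $X$, the polyhedron $\Pi$ of the merged sequence satisfies
$$X\subset\Pi\subset V.$$
Let $D$ be the component of $\Pi$ containing $X$. It is a bounded pseudoconvex domain.

**Theorem 3.2:** *The domain $D$ has the following properties:*

(i) *$\tanh c_D\bigl((0,b),(0,e^{-k})\bigr)\le2b$ for all large $k$, so that $D$ is not $c$-finitely compact;*

(ii) *$D$ is $c$-complete.*

*Proof:* (i) The function
$$B_k=\frac{S^k-b}{1-bS^k}$$
is inner, and it extends holomorphically across $\partial\Delta\setminus\{1\}$. Its singular factor can therefore come only from a point mass at $1$. Since its radial limit at $1$ is $-b\ne0$, there is no such mass, and $B_k$ is a Blaschke product. Its zeros are simple because $(S^k)'$ never vanishes.

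The maps $z\mapsto(z,S(z)^k)$ and $z\mapsto(z,b)$ send $\Delta$ into $D$ and agree at the zeros of $B_k$. If $e^{-k}\le b$, then (1.1) and Lemma 1.1 give
$$\tanh c_D\bigl((0,b),(0,e^{-k})\bigr)\le2|B_k(0)|=2\,\frac{b-e^{-k}}{1-be^{-k}}\le2b<1.$$
The points $(0,e^{-k})$ converge to $(0,0)\notin D$, so some closed ball is not compact.

(ii) Let $x_\nu=(z_\nu,w_\nu)$ be a Cauchy sequence in $D$, and let $(z,w)$ be its limit in $\mathbb C^2$. By Lemma 2.2 with $U=\mathbb C^2$, we have $|z|<1$, and it suffices to exclude the case $w=0$.

Assume $w=0$. For large $\nu$ the point $x_\nu$ is not in $V_0$, so it lies in $V_{k_\nu}$ for some $k_\nu\ge1$. We have $|S(z_\nu)|^{k_\nu}<2|w_\nu|\to0$, while $S(z_\nu)\to S(z)\ne0$. Hence $k_\nu\to\infty$. The definition of $V_k$ also gives
$$\liminf_{\nu\to\infty}|F_{k_\nu}(x_\nu)|\ge3b/4.$$
On the other hand, for each fixed $\mu$ we have $F_{k_\nu}(x_\mu)\to0$, because $\{F_k\}$ is a null sequence. Since every $F_k/2$ maps $D$ into $\Delta$, we obtain
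$$\liminf_{\nu\to\infty}d_D(x_\mu,x_\nu)\ge3b/8\qquad\text{for every }\mu.$$
This is impossible for a Cauchy sequence. ∎

*Proof of Theorem 0.4:* Take $D\times\Delta^{n-2}$. The projections onto the two factors send Cauchy sequences to Cauchy sequences, so this domain is $c$-complete. The inclusion $x\mapsto(x,0)$ sends the sequence of Theorem 3.2(i) to a bounded sequence with no accumulation point in the domain. ∎

*Remark 3.1:* Since $b$ is arbitrary, the radius of the non-compact ball can be made smaller than any number given in advance.

*Remark 3.2:* The coordinates and the functions defining $\Pi$ embed $D$ into the unit ball of $c_0$, an infinite-dimensional polydisk. The proof of (ii) uses only these functions. It shows that $D$ is complete for the polydisk distance, which is the supremum of the Poincaré distances of the components.

If a bounded domain $D$ is $c$-finitely compact, then $\log\tanh c_D(x_0,\cdot)$ is a negative plurisubharmonic function tending to $0$ at the boundary. In other words, $D$ is *hyperconvex*. Theorem 3.2 shows that this argument is not available for $c$-complete domains, but its conclusion survives:

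**Proposition 3.3:** *Every bounded $c$-complete domain $D\subset\mathbb C^n$ is hyperconvex.*

*Proof:* Fix a closed euclidean ball $K\subset D$. Let $u$ be the supremum of the plurisubharmonic functions $v\le0$ on $D$ such that $v\le-1$ on $K$. Its upper regularization $u^*\ge u$ is plurisubharmonic and equals $-1$ in the interior of $K$, so it is negative by the maximum principle. It remains to show that $u\to0$ at $\partial D$.

If not, there are $a>0$ and $x_\nu\to\partial D$ with $u(x_\nu)\le-a$. Take distinct $f,g\in\operatorname{Hol}(D,\Delta)$, and put $s=\frac12\max_K|f-g|\in(0,1)$. The function $\log(\frac12|f-g|)/\log(1/s)$ is one of the functions $v$. Therefore
$$|f(x_\nu)-g(x_\nu)|\le2s^a\qquad\text{for all }\nu.$$
Given $\varepsilon>0$, Montel's theorem provides $f_1,\dots,f_m\in\operatorname{Hol}(D,\Delta)$ such that every $f\in\operatorname{Hol}(D,\Delta)$ is within $2\varepsilon$ of some $f_i$ on $K$. Hence
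$$d_D(x_\mu,x_\nu)\le4\varepsilon^a+\max_i|f_i(x_\mu)-f_i(x_\nu)|.$$
It follows that $\{x_\nu\}$ is totally bounded for $d_D$. So it has a Cauchy subsequence, which cannot converge in $D$. This is a contradiction. ∎

## 4. Completeness is not a local property

We now replace the star of disks by a chain, in which the intersections of consecutive disks lie alternately on the right and on the left. For $k\ge4$ put
$$h_k(z)=\exp\bigl((-1)^kkz-k^2/2\bigr).$$
On $\Delta$ we have $0<|h_k|\le e^{k-k^2/2}<1$. The union $X$ of the graphs of the $h_k$ is thus the zero set in $G$ of the holomorphic function $\prod_{k\ge4}(1-h_k(z)/w)$. We have
$$\frac{h_{k+1}(z)}{h_k(z)}=\exp\Bigl((2k+1)\bigl((-1)^{k+1}z-\tfrac12\bigr)\Bigr).\tag{4.1}$$
In particular consecutive graphs meet, and $X$ is connected.

The graph of $h_k$ is contained in the open set
$$V_k=\bigl\{(z,w)\in G\bigm| \bigl|\log|w/h_k(z)|\bigr|<1-|z|\bigr\}.$$

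**Lemma 4.1:** *If $l\ge k+2$, then $V_k\cap V_l=\emptyset$. On $V_k\cap V_{k+1}$ one has $(-1)^{k+1}\operatorname{Re}z>1/4$.*

*Proof:* At a point of $V_k\cap V_l$ we have $\bigl|\log|h_k/h_l|\bigr|<2(1-|z|)$. If $l\ge k+2$, this contradicts
$$\log|h_k/h_l|\ge\tfrac12(l-k)(l+k)-(l+k)|z|\ge(l+k)(1-|z|).$$
If $l=k+1$, then (4.1) gives $|(-1)^{k+1}\operatorname{Re}z-\frac12|<2/(2k+1)<1/4$. ∎

By Lemma 2.1 there is a polyhedron $\Pi$ with $X\subset\Pi\subset\bigcup_kV_k$. Let $D$ be its component containing $X$.

**Theorem 4.2:** *The domain $D$ is not $c$-complete. If $U\subset\mathbb C^2$ is a convex open set of diameter less than $1/2$, then every component of $D\cap U$ is $c$-finitely compact.*

*Proof:* By (4.1), the functions $h_k$ and $h_{k+1}$ agree at the points
$$z=(-1)^{k+1}\Bigl(\frac12+\frac{2\pi im}{2k+1}\Bigr),\qquad m\in\mathbb Z,\quad 0\le m\le\frac{2k+1}{4\pi}.$$
There are at least $k/7$ such points, all of modulus at most $2^{-1/2}$. Lemma 1.1, applied to the finite Blaschke product with these zeros, gives
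$$d_D\bigl((0,h_k(0)),(0,h_{k+1}(0))\bigr)\le2\cdot2^{-k/14}.$$
So $\{(0,h_k(0))\}$ is a Cauchy sequence, and its limit $(0,0)$ is not in $D$.

Now let $D'$ be a component of $D\cap U$; it is also a component of $\Pi\cap U$. The set $U$ cannot meet both $\{\operatorname{Re}z>1/4\}$ and $\{\operatorname{Re}z<-1/4\}$. By Lemma 4.1, the intersection $V_k\cap V_{k+1}\cap U$ is therefore empty either for all even $k$ or for all odd $k$. Since non-consecutive sets $V_k$ are disjoint and $D'$ is connected, we get $D'\subset V_k\cup V_{k+1}$ for some $k$. Thus
$$|w|\ge e^{-1}\min\{|h_k(z)|,|h_{k+1}(z)|\}\qquad\text{on }D',$$
and $|w|$ is bounded away from $0$ on $D'$. By Lemma 2.2, every accumulation point of a $c_{D'}$-bounded sequence lies in $D'$. ∎

*Proof of Theorem 0.5:* The domain $D\times\Delta^{n-2}$ is not $c$-complete, since it contains the image of the above Cauchy sequence under $x\mapsto(x,0)$.

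Let $U\subset\mathbb C^n$ be convex and open, of diameter less than $1/2$, and let $\pi$ be the projection onto $\mathbb C^2$. A component $D'$ of $(D\times\Delta^{n-2})\cap U$ maps holomorphically into a component of $D\cap\pi(U)$, into $\Delta^{n-2}$ and into $U$. All three are $c$-finitely compact. Hence the accumulation points of a $c_{D'}$-bounded sequence lie in $(D\times\Delta^{n-2})\cap U$, and therefore in $D'$. ∎

## 5. The smoothly bounded case

The domain of Theorem 0.6 will be, up to a flat term, of the form $\{\operatorname{Re}w+\varphi(z)<0\}$. At each scale we arrange for many slices $\{z=a\}$ to reach beyond $w=0$. Lemma 1.2 then compares a bounded function on the slice $\{z=0\}$ with its average over these larger slices.

We start with the building block for $\varphi$.

**Lemma 5.1:** *There are smooth subharmonic functions $v_s$ on $\mathbb C$, for $0<s\le1/2$, and constants $\alpha,\beta,C_0,C_m'$ independent of $s$, such that:*

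(i) *$v_s(\zeta)=0$ for $|\zeta|\le1/4$, and $v_s(\zeta)=\alpha\log|\zeta|+\beta$ for $|\zeta|\ge2$;*

(ii) *$v_s(\zeta)\le C_0(1+\log^+|\zeta|)$ everywhere, and $v_s(1)\le C_0+\log s$;*

(iii) *the $C^m$ norm of $v_s$ on $\overline{\Delta_3}$ is at most $C_m's^{-m-1}$.*

*Proof:* Let $\chi:\mathbb C\to[0,1]$ be smooth, equal to $1$ on $\{|\zeta-1|\le1/4\}$, and supported in $\{|\zeta-1|<1/2\}$. Let $q$ be a smooth convex function on $\mathbb R$ which vanishes on $(-\infty,-\log4]$, has $q''>0$ on $[-\log2,\log\frac32]$, and is affine on $[\log2,+\infty)$. Put
$$v_s(\zeta)=\tfrac12\chi(\zeta)\log(|\zeta-1|^2+s^2)+A\,q(\log|\zeta|).$$
The first term is non-positive. It is subharmonic outside the annulus $\{1/4\le|\zeta-1|\le1/2\}$, and on that annulus its Laplacian is bounded uniformly in $s$. The function $q(\log|\zeta|)$ is subharmonic, and strictly so on the annulus. Hence one large constant $A$ makes all the $v_s$ subharmonic. Properties (i)–(iii) follow from the formula. ∎

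Set
$$\delta_j=2^{-j},\qquad N_j=\lceil j^{3/2}\rceil,\qquad R_j=\frac1{j-1/2},\qquad A_j=\{a\in\mathbb C\mid(ja)^{N_j}=1\}.$$
Choose $\kappa\in(0,1)$ so that $5\kappa C_0\sum_{l\ge0}2^{-l}(l+1)^2\le1/2$, and put $s_j=\exp(-11\sqrt j/\kappa)$. For $j_0\ge36$ define
$$\varphi=\sum_{j\ge j_0}\varphi_j,\qquad \varphi_j(z)=\frac{\kappa\delta_j}{\sqrt j}\,v_{s_j}\bigl((jz)^{N_j}\bigr).$$

**Lemma 5.2:** *The function $\varphi$ is smooth on $\overline\Delta$ and subharmonic, with $\varphi(0)=0$. It tends to $0$ in $C^\infty(\overline\Delta)$ as $j_0\to\infty$. For every $j\ge j_0$,*
$$\varphi\le\tfrac12\delta_j\ \text{ on }\Delta_{R_j},\qquad \varphi\le\bigl(\tfrac12-11\bigr)\delta_j\ \text{ on }A_j.\tag{5.1}$$

*Proof:* Fix $m$. Where $|jz|^{N_j}\le3$, the derivatives of $(jz)^{N_j}$ of order at most $m$ are bounded by a power of $j$. Where $|jz|^{N_j}\ge2$, we have $|z|\ge1/j$ and $v_{s_j}((jz)^{N_j})=\alpha N_j\log|jz|+\beta$. Together with Lemma 5.1(iii), this gives
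$$\|\varphi_j\|_{C^m(\overline\Delta)}\le2^{-j}e^{C_m''\sqrt j},$$
with $C''_m$ independent of $j$. These bounds are summable, and the first two assertions follow.

Now let $|z|<R_j$. If $j_0\le i<j$, then
$$|iz|^{N_i}\le\Bigl(1+\frac1{2i}\Bigr)^{-N_i}\le\frac1{1+\sqrt i/2}\le\frac14,$$
so $\varphi_i(z)=0$. If $i=j+l$ with $l\ge0$, then $i/j\le l+1$, and
$$\log^+\bigl(|iz|^{N_i}\bigr)\le N_i\,\frac{l+1/2}{j-1/2}\le4\sqrt i\,(l+1)^2.$$
Hence $\varphi_i(z)\le5\kappa C_0\,\delta_j2^{-l}(l+1)^2$. Summing over $l$ gives the first inequality in (5.1).

For $z\in A_j$, Lemma 5.1(ii) allows us to add $\kappa\delta_jj^{-1/2}\log s_j=-11\delta_j$ to the bound for the term $l=0$. This gives the second inequality. ∎

We can now define the domain. Let $\psi(s)=C\int_0^se^{-1/\tau}\,d\tau$, with $C$ chosen so that $\psi(1)=2$. On the closed unit ball of $\mathbb C^2$ put
$$\rho_0=\operatorname{Re}w+\psi(|z|^2+|w|^2),\qquad \rho=\rho_0+\varphi(z),\qquad\Omega=\{\rho<0\}.$$
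The function $\rho_0$ is smooth and convex, strictly plurisubharmonic away from the origin, and at least $1$ on the unit sphere.

Choose a point $x_*$ with $\rho_0(x_*)<0$. By convexity, the derivative of $\rho_0$ along the rays issuing from $x_*$ has a positive lower bound on $\{\rho_0\ge\rho_0(x_*)/2\}$. Hence, if $j_0$ is large, each of these rays crosses $\{\rho=0\}$ exactly once, transversally and inside the open ball. Fix such a $j_0$.

Then $\Omega$ is a star-shaped domain with $C^\infty$ boundary and plurisubharmonic defining function $\rho$. The origin belongs to $\partial\Omega$, and all other boundary points are strongly pseudoconvex.

**Theorem 5.3:** *There is $c>0$ with the following property. For every open neighborhood $U$ of the origin there are $C,t_0>0$ such that*
$$\Bigl|\frac{\partial f}{\partial w}(0,-t)\Bigr|\le\frac Ct\exp\Bigl(-c\sqrt{\log(1/t)}\Bigr)\tag{5.2}$$
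*for all holomorphic $f:\Omega\cap U\to\Delta$ and all $0<t<t_0$.*

*Proof:* For large $j$ the bidisk $\Delta_{R_j}\times\Delta_{10\delta_j}$ lies in $U$. On it we have $|z|^2+|w|^2\le2/j^2$, so the term $\psi$ is at most $\delta_j/2$ when $j$ is large. Put
$$H_j=\{w\in\Delta_{10\delta_j}\mid\operatorname{Re}w<-\delta_j\}.$$
By (5.1) there is $j_1\ge j_0$, depending only on $U$, such that
$$\Delta_{R_j}\times H_j\subset\Omega\cap U,\qquad A_j\times\Delta_{10\delta_j}\subset\Omega\cap U\qquad(j\ge j_1).$$

Given $f$, the second inclusion allows us to define $g_j\in\operatorname{Hol}(\Delta_{10\delta_j},\Delta)$ by
$$g_j(w)=\frac1{N_j}\sum_{a\in A_j}f(a,w).$$
The first inclusion allows us to apply Lemma 1.2 to $f(\cdot,w)$. Setting $\varepsilon_j=e^{-\sqrt j/2}$, we get
$$|f(0,w)-g_j(w)|\le2\Bigl(1-\frac1{2j}\Bigr)^{N_j}\le2\varepsilon_j\qquad(w\in H_j).\tag{5.3}$$

The rest of the proof takes place in one variable. The function $u_j=g_{j+1}-g_j$ is holomorphic and bounded by $2$ on $\Delta_{5\delta_j}$. The closed disk $\{|w+3\delta_j|\le\delta_j\}$ lies in $H_j\cap H_{j+1}$, so $|u_j|\le4\varepsilon_j$ there by (5.3).

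After rescaling by $\delta_j$, this configuration does not depend on $j$. The two-constants theorem therefore provides an absolute constant $\theta\in(0,1)$ such that $|u_j|\le4\varepsilon_j^\theta$ on $\overline{\Delta_{3\delta_j}}$. By Cauchy's estimate,
$$|u_j'(w)|\le4\varepsilon_j^\theta/\delta_j\qquad(|w|\le2\delta_j).\tag{5.4}$$

Let $0<t<t_0=4\delta_{j_1}$, and choose $j\ge j_1$ with $2\delta_j\le t\le4\delta_j$. The disk $\{|w+t|<\delta_j\}$ lies in $H_j$, so (5.3) gives
$$\Bigl|\frac{\partial f}{\partial w}(0,-t)-g_j'(-t)\Bigr|\le2\varepsilon_j/\delta_j.$$
Write $g_j=g_{j_1}+\sum_{j_1\le i<j}u_i$. Since $t\le2\delta_i$ for $i<j$, we may use (5.4) for every term of the sum. Hence
$$\Bigl|\frac{\partial f}{\partial w}(0,-t)\Bigr|\le2^{j_1}+4\sum_{i=j_1}^j2^ie^{-\theta\sqrt i/2}\le C'\,2^je^{-\theta\sqrt j/2},$$
where $C'$ depends only on $j_1$. The last inequality holds because the ratio of consecutive terms in the sum is at least $2e^{-1/4}>3/2$.

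Finally, $2^j\le4/t$ and $j\ge\log(1/t)$. So (5.2) holds with $c=\theta/2$. ∎

*Proof of Theorem 0.6:* Take $U=\mathbb C^2$. The supremum over $f$ of the left-hand side of (5.2) is the infinitesimal Carathéodory metric of $\Omega$ at $(0,-t)$, applied to the vector $(0,1)$. The right-hand side is integrable at $t=0$. So the normal segment $t\mapsto(0,-t)$, $0<t<t_0$, has finite length. In particular the points $(0,-1/\nu)$, for large $\nu$, form a $c_\Omega$-Cauchy sequence converging to the boundary. ∎

*Remark 5.1:* Composing $f$ with automorphisms of $\Delta$ in (5.2), we see that the curve $t\mapsto f(0,-t)$ has finite Poincaré length. Thus every holomorphic $f:\Omega\cap U\to\Delta$ has a normal limit at the origin, and this limit lies in the open disk. In particular there is no local peak function at the origin, although $\partial\Omega$ contains no analytic disk. A smoothly bounded pseudoconvex domain in $\mathbb C^3$ with no boundary disks and a non-peak point was found by Yu [Y].

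*Remark 5.2:* By increasing $j_0$ we can make $\Omega$ as close as we like, in the $C^\infty$ topology, to the convex domain $\{\rho_0<0\}$, which is $c$-finitely compact. Adding $|z_3|^2+\dots+|z_n|^2$ to the argument of $\psi$ gives examples in every dimension $n\ge2$.

*Remark 5.3:* The domain of Theorem 3.2 does not have smooth boundary. We do not know whether a smoothly bounded domain can be $c$-complete without being $c$-finitely compact.
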